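\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
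\DeclareMathOperator{\conv}{conv}
\numberwithin{equation}{section}

\title{Optimal blow-up of large deviations rates at random bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blessing, Blumenthal, Breden and Engel showed that positive finite-time Lyapunov exponents appear exactly when their large deviations rate $\Ic$ becomes finite at $0$, provided that the projective process is path controllable. We make this theorem quantitative and remove that hypothesis. The threshold for finiteness of $\Ic$ is the growth rate $\gamma$ of a switched linear system, and we prove that $\Ic(\gamma-\delta)\le C\delta^{-2}$ whenever $\gamma$ is attained on a compact set. The exponent is optimal: in every dimension $d\ge2$ there is an open set of drifts, with additive noise, for which $\delta^2\Ic(\gamma-\delta)$ has an explicit positive limit. For nondegenerate gradient systems the exponent is $1$, and we compute the constant there as well.
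\end{abstract}

\section{Introduction}

Additive noise can erase a bifurcation from the long-time dynamics of a differential equation and still leave it visible on finite time horizons. The standard example is
\begin{equation}\label{eq:pitch}
\rmd X_t=(\alpha X_t-X_t^3)\,\rmd t+\sigma\,\rmd W_t .
\end{equation}
Trajectories driven by the same noise merge for every $\alpha$ \cite{CF}. Yet the \emph{finite-time Lyapunov exponents} (FTLE) $\lambda_t=t^{-1}\log\|\rmD\varphi^t(X_0)\|$ of the stochastic flow $\varphi^t$ are almost surely negative if $\alpha<0$, and are positive with positive probability if $\alpha>0$ \cite{CDLR}.

Blessing, Blumenthal, Breden and Engel \cite{BBBE} call this an \emph{FTLE transition} and study it through the rate
\[
\Ic_\alpha(r)=-\lim_{t\to\infty}\frac1t\log\P(\lambda_t>r).
\]
Their main theorem \cite[Theorem 3.3]{BBBE} states that an FTLE transition occurs at $\alpha_0$ if and only if $\Ic_\alpha(0)$ changes there from infinite to finite. Its hypotheses are chiefly that the noise acts by isometries and that the projective process, formed by $X_t$ and a tangent direction, has full support in path space.

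Two questions remain. First, the theorem gives no order of magnitude for $\Ic_\alpha(0)$ as $\alpha\downarrow\alpha_0$, and so does not say how hard the transition is to observe. Second, the support hypothesis fails for additive noise in every dimension $d\ge2$, since the tangent direction then moves at locally bounded speed.

\subsubsection*{Summary of this paper}

We keep the isometric noise and assume nothing about the projective process. For additive noise with drift $f$, let $\gamma$ be the largest growth rate of $\dot y=\rmD f(x_t)y$ over all bounded paths $x_t$. We obtain:
\begin{itemize}
\item[(a)] The threshold: $\Ic(r)$ is finite for $r<\gamma$ and, under a growth condition, infinite for $r>\gamma$ (Theorem \ref{thm:main}(a),(b)). This gives the form that the theorem of \cite{BBBE} takes in higher dimensions (Corollary \ref{cor:trans}).
\item[(b)] Our main result: if $\gamma$ is attained on a compact set, then
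\[
\Ic(\gamma-\delta)\le C\delta^{-2},
\]
and the exponent cannot be lowered in any dimension $d\ge2$ (Theorem \ref{thm:main}(c),(d)).
\item[(c)] Exact asymptotics for two classes of examples:
\begin{itemize}
\item[(i)] gradient systems, where the exponent is $1$ (Theorem \ref{thm:grad}); for \eqref{eq:pitch} this reads $\Ic_\alpha(0)\sim 3\sigma^2/(8\alpha)$;
\item[(ii)] an open set of non-gradient systems, where the exponent is $2$ (Theorem \ref{thm:two}).
\end{itemize}
\end{itemize}

The exponent $2$ has a simple explanation. When $d\geq 2$, maximal growth may require $X_t$ to alternate between distant points. Making $n$ trips per unit time, rather than infinitely many, loses growth of order $n^{-2}$. If each trip takes time $\tau$, a further $n\tau$ is lost in transit, and the cost in the rate is $n/\tau$. A total loss $\delta$ thus leads to $n\approx\delta^{-1/2}$, $\tau\approx\delta^{3/2}$ and a cost $\delta^{-2}$.

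\subsection*{Previous work}

\noindent{\bf Large deviations. } Large deviation principles for FTLE under H\"ormander conditions on the projective process go back to \cite{AK,BS}. Noncompact state spaces are treated in \cite{BBBE} and by Baxendale \cite{Bax}, who allows hypoelliptic noise and gives examples of the growth of moment Lyapunov exponents of large order. The interpretation of the extreme growth rates through a control system is classical under Lie algebra rank conditions \cite{AK,CK}, and item (a) follows that idea. We are not aware of an earlier general bound on the blow-up of $\Ic$ at the threshold. For $d=1$, item (c)(i) corresponds to the harmonic approximation for Schr\"odinger operators \cite{Simon}. The balance of terms in (c)(ii) is that of M\"uller's singularly perturbed variational problem \cite{Mul}.

\bigskip

\noindent{\bf Switched systems. } We use Barabanov's extremal norms \cite{Bar,Wirth} and an approximation of optimal controls by step functions. For approximations of this kind see \cite{PV,KV}, and \cite{MP} for systems with a dwell time. The version needed here is proved in the Appendix, using time variations and a Maslov index argument in the manner of Agrachev and Gamkrelidze \cite{AG}.

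\section{Preliminaries}

Throughout, $c,C$ denote positive constants that may change from line to line.

\subsection{Stochastic flows driven by isometries}

Let $M$ be a complete connected Riemannian manifold of dimension $d$, and consider
\begin{equation}\label{eq:sde}
\rmd X_t=f_0(X_t)\,\rmd t+\sum_{j=1}^m f_j(X_t)\circ\rmd W^j_t,\qquad X_0=x,
\end{equation}
with smooth vector fields $f_j$.

\begin{ass}\label{ass:iso}
Solutions of \eqref{eq:sde} do not explode. The fields $f_1,\dots,f_m$ are Killing fields, and the Lie algebra they generate spans $T_oM$ at some point $o$.
\end{ass}

This covers nondegenerate additive noise on $\R^d$, and it holds in both settings of \cite[Section 3]{BBBE}. Indeed, the noise fields there are Killing. If their Lie algebra spanned nowhere, the Frobenius theorem would give, near a point of maximal rank, a coordinate annihilated by $f_1,\dots,f_m$. This coordinate would move at bounded speed along $X_t$, contrary to path controllability.

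With $\lambda_t=t^{-1}\log\|\rmD\varphi^t(x)\|$, consider the lower and upper limits as $t\to\infty$ of
\[
-\frac1t\log\P_x(\lambda_t>r).
\]
\emph{Every statement about $\Ic(r)$ below is asserted for both limits and for every $x$}, with constants independent of $x$. We therefore need no large deviation principle. When the one in \cite{BBBE} holds, both limits equal its rate function at every point of continuity to the right of the Lyapunov exponent, because $\|\rmD\varphi^t\|$ is comparable to $\max_i|\rmD\varphi^te_i|$.

We next write the linearization as a random ODE, by a factorization of the flow similar to Liao's \cite{Liao}. Let $G$ be the connected Lie group of isometries generated by $f_1,\dots,f_m$, equipped with a left-invariant Riemannian metric, and let $\mathfrak g$ be its Lie algebra. The orbit of $o$ contains a ball of fixed radius about each of its points, so it equals $M$. For $Z\in\mathfrak g$ let $Z^\sharp$ be the induced field on $M$. Write $f_j=Z_j^\sharp$ and $F_j(u)=Z_ju$. The right-invariant fields $F_j$ are bracket generating on $G$.

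Fix a linear right inverse $\iota:T_oM\to\mathfrak g$ of $Z\mapsto Z^\sharp(o)$, and put $\zeta(u)=\iota((u^*f_0)(o))$ for $u\in G$. The field $u^*f_0-\zeta(u)^\sharp$ vanishes at $o$. Let $A(u)$ be its derivative there, a matrix acting on $T_oM\cong\R^d$. Given $u_0\in G$ and a continuous path $c_t$ in $G$ with $c_0=\id$, define
\begin{equation}\label{eq:uc}
u^c_t=c_tv_t,\qquad\text{where}\quad\dot v_t=v_t\,\zeta(c_tv_t),\quad v_0=u_0 .
\end{equation}
Let $g_t$ solve $\rmd g=\sum_jF_j(g)\circ\rmd W^j$ with $g_0=\id$, and set $U=u^g$. We shall work with the system
\begin{equation}\label{eq:lift}
\rmd U_t=U_t\zeta(U_t)\,\rmd t+\sum_jF_j(U_t)\circ\rmd W_t^j,\qquad
\dot\Phi_t=A(U_t)\Phi_t,\quad\Phi_0=I .
\end{equation}

\begin{lem}
If $u_0o=x$, then $X_t=U_to$ and $\|\rmD\varphi^t(x)\|=\|\Phi_t\|$.
\end{lem}
\begin{proof}
By the chain rule, $g_t^{-1}\circ\varphi^t$ is the local flow of $g_t^*f_0$. Hence $U_t^{-1}\circ\varphi^t\circ u_0$ is the local flow of $U_t^*f_0-\zeta(U_t)^\sharp$. It fixes $o$ and has derivative $\Phi_t$ there, and $U_t,u_0$ are isometries. Finally $|\zeta(U_t)|\le C|f_0(X_t)|$, so $U$ does not explode.
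\end{proof}

For additive noise, simply $G=\R^d$, $U=X$ and $A=\rmD f_0$.

A set of matrices is \emph{irreducible} if it has no common invariant subspace other than $0$ and $\R^d$. The next condition is used only to show that rates are infinite.

\begin{ass}\label{ass:growth}
Either $A(G)$ is irreducible, or there is a $C^2$ function $\Vc\ge1$ on $G$ with $\mathcal L\Vc\le(C-c\|A\|)\Vc$, where $\mathcal L$ is the generator of $U$.
\end{ass}

If $M$ is compact, then $A$ is bounded and $\Vc=1$ works. In the noncompact setting of \cite{BBBE}, the weight in their Assumption 2.9 works.

Call a path $c$ in $G$ \emph{horizontal} if $c_0=\id$ and $\dot c=\sum_ja_j(t)F_j(c)$ for a bounded measurable control $a$. The following tube estimate is proved in Appendix \ref{app:tube}.

\begin{lem}\label{lem:tube}
If $c$ is horizontal on $[0,T]$ and $0<\eps\le1$, then
\[
\P\big(\dist(g_t,c_t)\le\eps\text{ for all }t\le T\big)\ge\exp\Big(-\frac12\int_0^T|a|^2\,\rmd t-CT\eps^{-2}\Big).
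\]
The constant depends on the path only through a compact set containing it, and not at all if $G=\R^d$.
\end{lem}

\subsection{Switched linear systems}

For a compact set $\Ac$ of matrices, let $\Sc_t(\Ac)$ be the compact set of time-$t$ propagators of $\dot y=A_ty$ with measurable $A_t\in\conv\Ac$. Put
\[
\gamma(\Ac)=\lim_{t\to\infty}\frac1t\log\max_{\Phi\in\Sc_t(\Ac)}\|\Phi\|.
\]

\begin{defn}
For compact $K\subset G$ let $\gamma_K=\gamma(A(K))$. The \emph{maximal growth rate} of \eqref{eq:sde} is $\gamma=\sup_K\gamma_K\le\infty$. It is \emph{attained} if $\gamma=\gamma_K$ for some compact $K$.
\end{defn}

For example, $\gamma$ is attained if $G$ is compact, or if the noise is additive and the drift is periodic or is affine outside a compact set.

\begin{thm}[Barabanov \cite{Bar}; see also \cite{Wirth}]\label{thm:bar}
If $\Ac$ is compact and irreducible, there is a norm $|\cdot|_*$ such that $\max_{\Phi\in\Sc_t(\Ac)}|\Phi y|_*=e^{\gamma(\Ac)t}|y|_*$ for all $y$ and all $t\ge0$.
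\end{thm}

Say that a matrix $A$ has \emph{growth at most $\beta$} in a norm if $e^{tA}$ has operator norm at most $e^{\beta t}$ for $t\ge0$. This is a bound on the logarithmic norm of $A$. It therefore passes to convex combinations and to propagators with time-dependent coefficients.

\begin{lem}\label{lem:norms}
Let $\Ac$ be irreducible, and let $|\cdot|_n$ be norms with maximum $1$ on the Euclidean unit sphere. Suppose that each $A\in\Ac$ is a limit of matrices $A_n$ which, for large $n$, have growth at most $\beta$ in $|\cdot|_n$. Then a subsequence of the $|\cdot|_n$ converges locally uniformly to a norm in which every $A\in\Ac$ has growth at most $\beta$.
\end{lem}
\begin{proof}
By Arzel\`a--Ascoli, a subsequence converges to a nonzero seminorm satisfying $|e^{tA}y|_*\le e^{\beta t}|y|_*$ for $A\in\Ac$. Its kernel is a proper invariant subspace, hence trivial.
\end{proof}

Fix a maximal chain $0=E_0\subsetneq\dots\subsetneq E_k=\R^d$ of subspaces invariant under $A(G)$, and let $A^i(u)$ be the map induced on $E_i/E_{i-1}$. Call a compact set $K$ \emph{large} if $A(K)$ and $A(G)$ have the same linear span. Every compact set lies in a large one, and for large $K$ each $A^i(K)$ is irreducible.

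Suppose that each quotient has a norm in which the maps induced by $A_t$ have growth at most $\beta$. Expand the propagator in the strictly triangular part of $A_t$ by variation of constants. The series has $k$ terms, and so
\begin{equation}\label{eq:flag}
\|\Phi_t\|\le Ce^{\beta t}\Big(1+\int_0^t\|A_\tau\|\,\rmd\tau\Big)^{k-1}.
\end{equation}
In particular $\gamma_K=\max_i\gamma(A^i(K))$ for large $K$.

The last tool is proved in Appendix \ref{app:step}.

\begin{prop}\label{prop:step}
Let $\Ac$ be a compact set of $d\times d$ matrices of norm at most $L$. Let $h=2^{-l}$ with $l\in\mathbb N$, and $n=2(d^2+1)/h$. For all $y,\xi\in\R^d$ there are $A_1,\dots,A_n\in\Ac$ and $t_1,\dots,t_n\in[0,h]$ with $\sum t_i=1$ and
\[
\langle\xi,e^{t_nA_n}\cdots e^{t_1A_1}y\rangle\ge\max_{\Phi\in\Sc_1(\Ac)}\langle\xi,\Phi y\rangle-C(d,L)\,h^2|\xi||y| .
\]
\end{prop}

\section{Random bifurcations via large deviations rates}

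\subsection{The threshold and the blow-up of the rate}

\begin{thm}\label{thm:main}
Let Assumption \ref{ass:iso} hold.
\begin{itemize}
\item[(a)] Under Assumption \ref{ass:growth}, $\Ic(r)=\infty$ for all $r>\gamma$.
\item[(b)] $\Ic(r)<\infty$ for all $r<\gamma$.
\item[(c)] If $\gamma$ is attained, there is $C$ such that
\[
\Ic(\gamma-\delta)\le C\delta^{-2}\qquad\text{for all }\delta\in(0,1].
\]
\item[(d)] Let $M=\R^d$, $d\ge2$, with nondegenerate additive noise. There is a nonempty set of drifts, open for the uniform $C^2$ norm of $\rmD f_0$, on which $\gamma$ is attained and $\delta^2\Ic(\gamma-\delta)$ has a positive limit as $\delta\downarrow0$.
\end{itemize}
\end{thm}

For additive noise, the transition is described as follows.

\begin{cor}\label{cor:trans}
Consider $\rmd X=f^\alpha(X)\,\rmd t+\sigma\,\rmd W$ on $\R^d$, with $\sigma$ invertible and $f^\alpha(x)$ smooth in $(\alpha,x)$. Assume that there is no explosion and that each set $\rmD f^\alpha(\R^d)$ is irreducible.
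\begin{itemize}
\item[(a)] For each $\alpha$ the following are equivalent:
\begin{itemize}
\item[(i)] in some norm on $\R^d$, the FTLE are almost surely nonpositive for all times and initial data;
\item[(ii)] $\Ic_\alpha(r)=\infty$ for all $r>0$;
\item[(iii)] $\gamma_\alpha\le0$.
\end{itemize}
If $\gamma_\alpha<0$, then $\Ic_\alpha(0)=\infty$ and synchronization is uniform: in some norm, $|\varphi^t(x)-\varphi^t(x')|_*\le e^{\gamma_\alpha t}|x-x'|_*$.
\item[(b)] Suppose that $\gamma_\alpha$ is attained on a common compact set for $\alpha$ near $\alpha_0$. Then there is $C$ such that $\Ic_\alpha(0)\le C\gamma_\alpha^{-2}$ for all $\alpha$ near $\alpha_0$ with $0<\gamma_\alpha\le1$.
\end{itemize}
\end{cor}

Thus $\Ic_\alpha(0)=O((\alpha-\alpha_0)^{-2})$ in (b) when $\gamma_\alpha$ crosses zero at $\alpha_0$ with positive speed.

\begin{rmk}[Comparison with \cite{BBBE}]
Let $Q(x,s)=\langle s,\rmD f_0(x)s\rangle$ for unit vectors $s$. Always $\lambda_t\le\sup Q$ and $\gamma\le\sup Q$. In the settings of \cite{BBBE} the projective process can remain near any point at a finite exponential cost, so Theorem \ref{thm:main}(a) gives $\gamma=\sup Q$. Then $\Ic(0)<\infty$ if and only if $\sup Q>0$, which is the content of \cite[Theorem 3.3 and Proposition 3.5]{BBBE}.

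For stochastic flows, those settings admit a transition only when $M=\R$. Additive noise with $d\ge2$ is not path controllable on the projective bundle. On a compact manifold, negativity of all FTLE would give $|\det\rmD\varphi^t|<1$ almost everywhere, which is impossible for a diffeomorphism.
\end{rmk}

\begin{exam}
The freedom to choose the norm in Corollary \ref{cor:trans} is necessary. For $f^\alpha(x)=\alpha x+(-x_2,4x_1)$ we have $\sup Q=\alpha+3/2$, while the norm $(4y_1^2+y_2^2)^{1/2}$ shows that $\gamma_\alpha=\alpha$. The Euclidean FTLE transition occurs at $\alpha=-3/2$, but $\Ic_\alpha(0)=\infty$ for all $\alpha<0$. Adding a field whose derivative is bounded by $\eta$ moves both thresholds by $O(\eta)$, so the gap persists.
\end{exam}

\begin{rmk}
No bound holds in Theorem \ref{thm:main}(c) without attainment. Take $d=\sigma=1$ and $f_0$ odd with $f_0'=-w$, where $w>0$ decreases slowly to $0$ as $|x|\to\infty$. Then $\gamma=0$. Define $R$ by $w(R)=2\delta$. On $\{\lambda_t>-\delta\}$ the process spends half its time in $\{|x|\ge R\}$, where the inward drift is at least $2\delta R$. If $\delta R$ is large, the martingale part of $(1+X_t^2)^{1/2}$ must then exceed $\delta Rt/2-C$. Its quadratic variation is at most $t$, so $\Ic(-\delta)\ge(\delta R)^2/8$. By the choice of $w$, $R$ can grow arbitrarily fast as $\delta\downarrow0$.
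\end{rmk}

\subsection{Proofs}

Part (d) of Theorem \ref{thm:main} follows from Theorem \ref{thm:two} and Proposition \ref{prop:open}. Here we prove the other statements.

\subsubsection*{Proof of Theorem \ref{thm:main}(a)}

We may assume $\gamma<\infty$. Exhaust $G$ by large compact sets and apply Theorem \ref{thm:bar} and Lemma \ref{lem:norms} to each $A^i$. This gives a norm on each quotient in which all $A^i(u)$ have growth at most $\gamma$. So \eqref{eq:flag} holds for \eqref{eq:lift} with $\beta=\gamma$.

If $k=1$, then $\lambda_t\le\gamma+C/t$ and we are done. Otherwise there is $\eps>0$ such that, for large $t$, the event $\{\lambda_t>r\}$ forces $\int_0^t\|A(U_\tau)\|\,\rmd\tau\ge e^{\eps t}$. Since $\Vc(U_t)\exp\int_0^t(c\|A(U_\tau)\|-C)\,\rmd\tau$ is a supermartingale, this has probability at most $\Vc(u_0)\exp(Ct-ce^{\eps t})$. \qed

\subsubsection*{Proof of Theorem \ref{thm:main}(b) and (c)}

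Both parts follow once we show, for each large compact $K$, that
\begin{equation}\label{eq:K}
\Ic(\gamma_K-\delta)\le C_K\delta^{-2},\qquad0<\delta\le1 .
\end{equation}
Passing to a quotient $E_i/E_{i-1}$ does not increase $\|\Phi_t\|$, and one quotient has growth rate $\gamma_K$. We may therefore assume that $A(K)$ is irreducible. Let $|\cdot|_*$ be the norm from Theorem \ref{thm:bar}, and let $K_0$ be the closed $1$-neighborhood of $K$.

Take $h=2^{-l}$ small, $n=2(d^2+1)/h$ and $T=1+nh^3=1+O(h^2)$. We claim that for all $u_0\in K_0$ and $y\neq0$, with probability at least $\exp(-Ch^{-4})$,
\begin{equation}\label{eq:claim}
U_t\in K_1\ \text{ for }t\le T,\qquad U_T\in K_0,\qquad|\Phi_Ty|_*\ge e^{\gamma_K-Ch^2}|y|_* .
\end{equation}
Here the compact set $K_1$ and all constants are independent of $h,u_0,y$.

\medskip
\noindent{\bf Step 1: an itinerary.} Choose $\Phi\in\Sc_1(A(K))$ with $|\Phi y|_*=e^{\gamma_K}|y|_*$, and $\xi$ of dual norm $1$ with $\langle\xi,\Phi y\rangle=|\Phi y|_*$. Proposition \ref{prop:step} gives $u_1,\dots,u_n\in K$ and times $t_i\le h$ of sum $1$ such that
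\begin{equation}\label{eq:itin}
|e^{t_nA(u_n)}\cdots e^{t_1A(u_1)}y|_*\ge(e^{\gamma_K}-Ch^2)|y|_* .
\end{equation}

\noindent{\bf Step 2: a control following it.} Let $\vartheta^t$ be the local flow of the field $u\mapsto u\zeta(u)$. We build a horizontal path $c$ in $n$ rounds, the $i$th of duration $h^3+t_i$. Suppose that round $i$ starts at time $\tau$, with $u:=u^c_\tau\in K_0$. Its target is $u'=\vartheta^{-t_i/2}(u_i)\in K_0$.

By the Chow--Rashevskii theorem, the sub-Riemannian distance of the fields $F_j$ is finite and continuous, hence bounded on compact sets. So there is a horizontal path $\pi:[0,1]\to G$ ending at $u'u^{-1}$ whose control is bounded by a constant. Put
\[
c_{\tau+t}=\pi_{t/h^3}\,c_\tau\qquad(0\le t\le h^3),
\]
and then keep $c$ constant for time $t_i$. By right invariance of the $F_j$, the path $c$ remains horizontal.

In the first phase the points $\pi_{t/h^3}u$ lie in a fixed compact set. By \eqref{eq:uc} and left invariance of the metric,
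\[
\dist(u^c_{\tau+t},\pi_{t/h^3}u)=\dist(v_{\tau+t},v_\tau)\le Ch^3 .
\]
In the second phase $u^c$ follows $\vartheta$, so it stays within $Ch^3$ of the arc $\vartheta^t(u_i)$, $|t|\le t_i/2$. The round thus ends within $Ch$ of $K$, and the construction can continue.

Along this arc $A(\vartheta^t(u_i))=A(u_i)+tA_i'+O(h^2)$ with $A_i'$ bounded, and the linear term has integral zero. The propagator of $\dot y=A(u^c_t)y$ over the round is therefore $e^{t_iA(u_i)}+O(h^3)$. Over $[0,T]$ it differs from the product in \eqref{eq:itin} by $O(nh^3)=O(h^2)$. The control of $c$ satisfies
\[
\int_0^T|a|^2\,\rmd t\le Cnh^{-3}\le Ch^{-4}.
\]

\noindent{\bf Step 3: the noise follows the control.} The path $u^c$ lies in a fixed compact set. By \eqref{eq:uc} so does $v$, and hence so does $c$. By Lemma \ref{lem:tube}, with probability at least $\exp(-Ch^{-4})$ we have $\dist(g_t,c_t)\le h^2$ on $[0,T]$. On this event, Gronwall's inequality in \eqref{eq:uc} gives $\dist(U_t,u_t^c)\le Ch^2$. The propagators along $U$ and $u^c$ then differ by $O(h^2)$, and \eqref{eq:claim} follows.

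\medskip
\noindent{\bf Step 4: iteration.} From any initial point, $U_1\in K_0$ with positive probability, by the support theorem and bracket generation. Fix $R$ so that $\{U_1\in K_0,\ \|\Phi_1^{-1}\|\le R\}$ has positive probability. Now apply the claim $\lceil t/T\rceil$ times, using the Markov property of $(U_t,\Phi_ty)$. As $A$ is bounded on $K_1$ and $T=1+O(h^2)$, we get
\[
\P\big(\|\Phi_t\|\ge c\,e^{(\gamma_K-C'h^2)t}\big)\ge c\exp\big(-Ch^{-4}(t+1)\big),\qquad t\geq 1,
\]
where only $c$ depends on the initial point. Hence $\Ic(\gamma_K-2C'h^2)\le Ch^{-4}$ for all small dyadic $h$. Since $\Ic$ is nondecreasing, this proves \eqref{eq:K}. \qed

\subsubsection*{Proof of Corollary \ref{cor:trans}}

If $\gamma_\alpha<\infty$, the proof of Theorem \ref{thm:main}(a) gives a norm in which all Jacobians have growth at most $\gamma_\alpha$. So (iii) implies (i). The difference of two solutions solves a linear ODE whose coefficients are averages of Jacobians, which gives the synchronization estimate. Next, (i) implies (ii) by equivalence of norms, and (ii) implies (iii) by Theorem \ref{thm:main}(b). If $\gamma_\alpha<0$, then $\Ic_\alpha(0)=\infty$ by Theorem \ref{thm:main}(a).

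For (b), enlarge the common compact set $K$ so that $\rmD f^{\alpha_0}(K)$ is irreducible. This persists for nearby $\alpha$. By Lemma \ref{lem:norms}, the normalized Barabanov norms of $\rmD f^\alpha(K)$ are uniformly equivalent to the Euclidean norm for $\alpha$ near $\alpha_0$. All other constants in the proof of \eqref{eq:K} depend only on $K$, $\sigma$ and local bounds for $f^\alpha$ and its derivatives. Take $\delta=\gamma_\alpha$. \qed

\section{Two worked examples}

In this section $\sigma$ is invertible, $f$ is smooth, and
\begin{equation}\label{eq:add}
\rmd X_t=(\alpha X_t+f(X_t))\,\rmd t+\sigma\,\rmd W_t
\end{equation}
is assumed not to explode on $\R^d$. The symbols $\gamma$, $Q$ and $\Ic$ refer to $\alpha=0$. Clearly $\gamma_\alpha=\gamma+\alpha$.

In the proofs of the two theorems we take $\sigma^{-1}x$ as the coordinate for $X$, and leave tangent vectors unchanged. After removing the factor $e^{\alpha t}$, the system becomes
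\[
\rmd X=b(X)\,\rmd t+\rmd W,\qquad\dot y=A(X)y,\qquad A(x)=\rmD f(\sigma x).
\]
Only local bounds on $b$ will enter. \emph{The asymptotics below therefore hold for $\Ic_\alpha(\gamma_\alpha-\delta)$ uniformly over bounded $\alpha$}. In particular they describe $\Ic_\alpha(0)$ as $\alpha\downarrow-\gamma$.

We record the standard facts that both proofs use. Let $s_t\in P^{d-1}$ be the direction of $y_t$. A \emph{gauge} is a smooth, positive, even function $\Nc$ on $\R^d\setminus\{0\}$ that is homogeneous of degree $1$. Then
\begin{equation}\label{eq:w}
\frac{\rmd}{\rmd t}\log\Nc(y_t)=\gamma-w(X_t,s_t),\qquad w(x,s):=\gamma-\frac{\langle\nabla\Nc(s),A(x)s\rangle}{\Nc(s)} .
\end{equation}
For $\delta'>\delta$ and large $t$, the event $\{\lambda_t>\gamma-\delta\}$ implies that one of the initial vectors $e_1,\dots,e_d$ satisfies
\begin{equation}\label{eq:small}
\int_0^tw(X_\tau,s_\tau)\,\rmd\tau\le\delta't .
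\end{equation}
We bound the probability of \eqref{eq:small} by the inequality
\begin{equation}\label{eq:mart}
\P\big(\nu\Mc_t-\tfrac12\nu^2\langle\Mc\rangle_t\ge R\big)\le e^{-R},
\end{equation}
valid for continuous local martingales starting at $0$.

For lower bounds, let $\mathbf W_x$ be Wiener measure and $\eta>0$. If an event $E$ depends on the path up to time $t$ and confines it to a fixed compact set, Girsanov's theorem and H\"older's inequality give
\begin{equation}\label{eq:gir}
\P_x(E)\ge e^{-C_\eta t}\,\mathbf W_x(E)^{1+\eta}.
\end{equation}
We may also start $X$ in any open set and choose $y_0$ freely, because $X_1$ has full support and $\|\Phi_t\|\ge\|\Phi_t\Phi_1^{-1}\|/\|\Phi_1^{-1}\|$.

\subsection{Gradient systems and the pitchfork bifurcation}

Let $f=-\nabla V$, and suppose that $Q$ attains its maximum at $(x_*,s_*)$. This maximum is an eigenvalue of the symmetric matrix $\rmD f(x_*)$, so it equals $\gamma$, and $\gamma$ is attained. Put
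\[
H=-\rmD_x^2Q(x_*,s_*),\qquad\Gamma=\tr\big((\sigma^\top H\sigma)^{1/2}\big).
\]
Note that $H$ is computed with the direction frozen. In general it is not the Hessian of the top eigenvalue, even up to sign.

\begin{thm}\label{thm:grad}\
\begin{itemize}
\item[(a)] If $\gamma$ is a simple eigenvalue of $\rmD f(x_*)$, then $\limsup_{\delta\downarrow0}\delta\,\Ic(\gamma-\delta)\le\Gamma^2/16$.
\item[(b)] If moreover $\gamma-Q(x,s)\ge c\min\{1,|x-x_*|^2+\dist(s,s_*)^2\}$, then
\[
\lim_{\delta\downarrow0}\delta\,\Ic(\gamma-\delta)=\Gamma^2/16 .
\]
\end{itemize}
\end{thm}

Part (a) applies to every scalar equation with attained $\gamma$, so the restriction $d\ge2$ in Theorem \ref{thm:main}(d) is necessary. For \eqref{eq:pitch} we have $Q=-3x^2$ and $\Gamma^2=6\sigma^2$, whence $\Ic_\alpha(0)\sim3\sigma^2/(8\alpha)$ as $\alpha\downarrow0$.

\begin{proof}
Translate so that $x_*=0$, and write $H$ for the Hessian in the new coordinate, so that $\Gamma=\tr H^{1/2}$.

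(a) Fix $H'>H$ and put $\Gamma'=\tr H'^{1/2}$. Choose a ball $B=\{|x|<r\}$ on which $q(x):=\gamma-Q(x,s_*)\le\frac12\langle H'x,x\rangle$ and $Q(x,s)\le Q(x,s_*)$ for all $s\perp s_*$. Let $J(y)=\langle y,s_*\rangle^2-|y^\perp|^2$, where $y^\perp$ is the component orthogonal to $s_*$. The mixed terms in its derivative cancel because $A$ is symmetric. So, while $X_t\in B$,
\[
\frac{\rmd}{\rmd t}J(y_t)=2Q(X_t,s_*)\langle y_t,s_*\rangle^2-2\langle y_t^\perp,A(X_t)y_t^\perp\rangle\ge2(\gamma-q(X_t))J(y_t).
\]
Taking $y_0=s_*$ gives $\log\|\Phi_t\|\ge\gamma t-\int_0^tq(X_\tau)\,\rmd\tau$.

We now change measure as in \cite{DV}. Let $\phi$ be the multiple of $(r^2-|x|^2)^2\exp(-\frac n2\langle H'^{1/2}x,x\rangle)$ that is positive and normalized in $L^2(B)$. The diffusion with drift $\nabla\log\phi$ never leaves $B$, since $\Delta\phi\ge-C\phi$ makes $1/\phi$ a Lyapunov function. It is ergodic with invariant density $\phi^2$. Under its law $\tilde\P$, almost surely as $t\to\infty$,
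\[
\frac1t\int_0^tq(X_\tau)\,\rmd\tau\to\int q\phi^2\le(1+o(1))\frac{\Gamma'}{4n},\qquad
\frac1t\log\frac{\rmd\tilde\P}{\rmd\mathbf W}\Big|_{[0,t]}\to\frac12\int|\nabla\phi|^2=(1+o(1))\frac{n\Gamma'}4 .
\]
Here $o(1)$ refers to $n\to\infty$. Take $n=(1+\eta)\Gamma'/(4\delta)$. Together with \eqref{eq:gir}, these limits give $\limsup\delta\,\Ic(\gamma-\delta)\le(1+\eta)^2\Gamma'^2/16$. Let $\eta\to0$ and $H'\to H$.

(b) Use the Euclidean gauge, so that $w=\gamma-Q$, and local coordinates $\theta$ for $s$ centered at $s_*$. By completing the square, the quadratic part of $w$ at $(0,s_*)$ is $\frac12\langle Hz,z\rangle$ plus a positive definite form in $\theta$, where $z=x-B_0\theta$ for some matrix $B_0$. Put
\[
Z=\omega\big(\tfrac12\langle H^{1/2}z,z\rangle+|\theta|^2\big),
\]
where $\omega$ is smooth, equals the identity near $0$, has $0\le\omega'\le1$, and is constant beyond a small value. Extend $Z$ by that constant. If the value is small enough, then everywhere
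\[
|\nabla_xZ|^2\le2(1+\eta)w,\qquad LZ\ge\Gamma/2-C\sqrt w,
\]
where $L$ is the generator of $(X_t,s_t)$. Let $\Mc$ be the martingale part of $-Z(X_t,s_t)$. On the event \eqref{eq:small}, It\^o's formula and the Cauchy--Schwarz inequality give
\[
\Mc_t\ge(\Gamma/2-C\sqrt{\delta'})t-C,\qquad\langle\Mc\rangle_t\le2(1+\eta)\delta't .
\]
Apply \eqref{eq:mart} with $\nu=\Gamma/(4(1+\eta)\delta')$ and let $\delta'\downarrow\delta$. This yields $\Ic(\gamma-\delta)\ge\Gamma^2/(16(1+\eta)\delta)-C\delta^{-1/2}$, and $\eta>0$ was arbitrary.
\end{proof}

\subsection{Growth sustained by rapid switching}

Let $d\geq 2$. We turn to systems in which the maximal growth is produced by an average of two Jacobians.

\begin{ass}\label{ass:two}
There are points $x_\pm$, weights $p_\pm>0$ of sum $1$, a unit vector $s_*$, a number $\gamma_0$ and a gauge $\Nc$ with the following properties.
\begin{itemize}
\item[(a)] The matrix $\bar A=p_+\rmD f(x_+)+p_-\rmD f(x_-)$ has the simple eigenvalue $\gamma_0$, with eigenvector $s_*$, and its other eigenvalues have smaller real part. The orthogonal projection $v$ of $(\rmD f(x_+)-\rmD f(x_-))s_*$ onto $s_*^\perp$ is nonzero.
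\item[(b)] The function $w(x,s)=\gamma_0-\langle\nabla\Nc(s),\rmD f(x)s\rangle/\Nc(s)$ satisfies
\[
w(x,s)\ge c\min\big\{1,\ \min_\pm|x-x_\pm|^2+\dist(s,s_*)^2\big\}.
\]
\item[(c)] Parametrize $s$ as the direction of $s_*+\theta$, $\theta\in s_*^\perp$. Minimizing over $x$ the quadratic Taylor polynomials of $w$ at $(x_+,s_*)$ and at $(x_-,s_*)$ gives the same quadratic form $\Kc(\theta)$.
\end{itemize}
\end{ass}

By (a) and Euler's identity, $\sum_\pm p_\pm w(x_\pm,s_*)=0$. So by (b), the points $(x_\pm,s_*)$ are nondegenerate zeros of $w$, and $\Kc$ is positive definite. Also (a) gives $\gamma_{\{x_+,x_-\}}\ge\gamma_0$ and (b) gives $\gamma\le\gamma_0$. Hence $\gamma=\gamma_0$ is attained. Define
\[
S=\inf_\pi\int_0^1\sqrt{2w(\pi_t,s_*)}\,|\sigma^{-1}\dot\pi_t|\,\rmd t>0,
\]
where the infimum is over smooth paths from $x_-$ to $x_+$.

\begin{thm}\label{thm:two}
Under Assumption \ref{ass:two},
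\[
\lim_{\delta\downarrow0}\delta^2\,\Ic(\gamma-\delta)=\tfrac13(p_+p_-S)^2\,\Kc(v)>0 .
\]
\end{thm}

\begin{proof}
Put $p=p_+p_-$ and $\kappa=\Kc(v)$, and write the projective equation as $\dot\theta=h(X,\theta)$. By (a),
\[
h(x_+,0)=p_-v,\qquad h(x_-,0)=-p_+v .
\]

\noindent{\bf Lower bound on $\Ic$.} Fix positive numbers $S'<S$, $\beta<pS'$ and $\kappa'<\kappa$. There is $\rho\in C_c^\infty(\R^d)$ with $\rho=p_+S'$ near $x_+$, $\rho=-p_-S'$ near $x_-$, and
\[
|\nabla\rho|^2<2w(\cdot,s_*)\quad\text{on the support of }\nabla\rho .
\]
To obtain it, take the distance from $x_-$ in the metric $2w(x,s_*)|\rmd x|^2$ and truncate its values to $[\eta,S-\eta]$, where $S-2\eta>S'$. Mollify, multiply by $S'/(S-2\eta)$ and add a constant. Finally cut off slowly at infinity, where $w\ge c$.

Let $\psi(\theta)$ be the linear form with $\psi(v)=1$ and $\kappa\psi^2\le\Kc$. Let $0\le\omega(s)\le1$ be a cutoff equal to $1$ near $s_*$, with support so small that $\omega^2|\nabla\rho|^2\le2w$ everywhere. At both zeros of $w$ we have $\rho\,\psi(h)=pS'$. So for small $c_0>0$, on the set $\{w<c_0\}$,
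\[
\omega=1,\qquad\nabla\rho=0,\qquad\rho\,\psi(h)\ge\beta,\qquad\kappa'\psi(\theta)^2\le w .
\]
Split $w=w_1+w_2$ with $w_1=w\mathbf 1_{\{w<c_0\}}$. Let $\Psi$ be the odd function with $\Psi'(u)=\frac32(1-u^2)_+$, so that $|\Psi|\le1$. For $0<a\le1$ set
\[
Z=\omega(s)\,\rho(x)\,\Psi(\psi(\theta)/a).
\]
It\^o's formula applies because $s_t$ is $C^1$. The drift of $Z(X_t,s_t)$ is $a^{-1}\omega\rho\,\psi(h)\Psi'+O(1)$. Treating the sets $\{w<c_0\}$ and $\{w\ge c_0\}$ separately, we find that it is at least
\[
\frac{3\beta}{2a}\Big(1-\frac{w_1}{\kappa'a^2}\Big)-\frac{Cw_2}a-C .
\]
The martingale part $\Mc$ of $-Z$ has $\rmd\langle\Mc\rangle_t\le2w_2\,\rmd t$. With $\nu=3\beta/(2\kappa'a^3)$, the terms in $w_1$ and $w_2$ combine:
\[
\nu\Mc_t-\tfrac12\nu^2\langle\Mc\rangle_t\ge\int_0^t\Big(\nu^2(\kappa'a^2-w)-C\nu(1+w/a)\Big)\rmd\tau-C\nu .
\]
Choose $\kappa'a^2=3\delta'/2$. On the event \eqref{eq:small} the right side is at least $(\nu^2\delta'/2-C\nu)t-C\nu$. By \eqref{eq:mart}, on letting $\delta'\downarrow\delta$,
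\[
\Ic(\gamma-\delta)\ge\frac{\beta^2\kappa'}{3\delta^2}-C\delta^{-3/2}.
\]
This is the required bound, since $\beta$ and $\kappa'$ can be taken arbitrarily close to $pS$ and $\kappa$.

\medskip
\noindent{\bf Upper bound on $\Ic$.} Fix $\eta>0$. Take a nearly minimizing path for $S$, and parametrize it on $[0,1]$ with speed proportional to $(w(\cdot,s_*)+\eta')^{1/2}$ for small $\eta'>0$. This gives a smooth path $\pi$ whose energy $\mathcal E=\frac12\int|\dot\pi|^2$ and loss $\mathcal D=\int w(\pi,s_*)$ satisfy $\mathcal E\mathcal D\le(1+\eta)S^2/4$. Put
\[
a^2=\frac{3\delta}{2\kappa},\qquad\tau=\frac{a\delta}{2p\mathcal D},\qquad\eps=\delta^{3/4}.
\]
Let $x_\pm+B_\pm\theta$ be the minimizers in Assumption \ref{ass:two}(c). We define a periodic pair $(c_t,\psi_t)\in\R^d\times[-a,a]$ made of two \emph{stays} and two \emph{trips}. In the first stay, $\psi_t$ rises from $-a$ to $a$ at speed $p_-$, and $c_t=x_++\psi_tB_+v$. In the second, $\psi_t$ returns at speed $p_+$, and $c_t=x_-+\psi_tB_-v$. Each stay is followed by a trip of duration $\tau$, during which $\psi_t$ is constant and $c_t$ runs along $\pi$ or its reverse, with an affine correction of size $O(a)$ to match the endpoints. The period is $T=2a/p+2\tau$.

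As $\delta\to0$, the averages over a period are
\begin{align}
\frac1T\int_0^Tw(c_t,\psi_tv)\,\rmd t&=(1+o(1))\Big(\frac{\kappa a^2}3+\frac{p\tau\mathcal D}a\Big)=(1+o(1))\delta,\label{eq:loss}\\
\frac1{2T}\int_0^T|\dot c_t|^2\,\rmd t&=(1+o(1))\frac{p\mathcal E}{a\tau}\le(1+\eta+o(1))\frac{p^2S^2\kappa}{3\delta^2}.\label{eq:energy}
\end{align}

Suppose that $|X_t-c_t|\le2\eps$ throughout a time interval starting at $0$, and that $\theta_0=\psi_0v$. We claim that $z_t=\theta_t-\psi_tv$ is $O(\eps)$, uniformly in the length of the interval. As long as $z=O(a)$, Taylor expansion during a stay gives
\[
\dot z=L_\pm z+\psi_tr_\pm+O(\eps),
\]
where $L_\pm=\partial_\theta h(x_\pm,0)$ and $r_\pm$ are constant vectors. The function $\psi_t$ has integral zero over each stay, and a trip changes $z$ by $O(\tau)=O(a^3)$. Hence a period starting with $|z|\le a$ maps $z$ to
\[
(I+T\bar L)z+O(T\eps),\qquad\bar L=p_+L_++p_-L_-,
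\]
and $z$ varies by $O(a^2)$ within the period. The eigenvalues of $\bar L$ are the other eigenvalues of $\bar A$ minus $\gamma$, so they have negative real part. In an adapted norm $\|I+T\bar L\|\le1-cT$, and since $a^2\ll\eps\ll a$ the claim follows by induction.

As $w$ is smooth and nonnegative, $\sqrt w$ is locally Lipschitz. Since $\eps^2=o(\delta)$, \eqref{eq:loss} shows that $w(X_t,s_t)$ has average $(1+o(1))\delta$ over each period. By \eqref{eq:w}, staying in the tube thus forces $\lambda_t>\gamma-(1+o(1))\delta$ for large $t$. Start $X$ within $\eps$ of $c_0$ and apply Lemma \ref{lem:tube}, \eqref{eq:gir} and \eqref{eq:energy}. We obtain
\[
\Ic\big(\gamma-(1+o(1))\delta\big)\le\big((1+\eta)^2+o(1)\big)\frac{p^2S^2\kappa}{3\delta^2}+C\delta^{-3/2}.
\]
Since $\Ic$ is monotone and $\eta$ is arbitrary, this completes the proof.
\end{proof}

\begin{prop}\label{prop:open}
For each $d\ge2$ there is a drift $f$, equal to $-x$ outside a compact set, such that Assumption \ref{ass:two} holds for every smooth $\tilde f$ with $\rmD\tilde f-\rmD f$ sufficiently small in the uniform $C^2$ norm.
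\end{prop}

\begin{proof}
\noindent{\bf Step 1: construction.} Let $\chi:[0,\infty)\to[0,1]$ be smooth and convex, with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. By convexity $1-\chi(r)\ge\min\{1,r\}$ and $r|\chi'(r)|\le1$. Put $x_\pm=\pm2e_1$ and
\[
f^0(x)=-x+\sum_\pm\chi(|x-x_\pm|^2)\langle x-x_\pm,e_1\rangle e_1 .
\]
If $z=x-x_\pm$ has $|z|\le1$, write $z=(z_1,z')$ and $s=(s_1,s')$. Completing a square gives
\begin{align*}
-\langle s,\rmD f^0(x)s\rangle&=1-s_1^2\chi+2|\chi'|\big(s_1^2z_1^2+s_1z_1\langle z',s'\rangle\big)\\
&\ge1-s_1^2\chi-\tfrac12|\chi'|\langle z',s'\rangle^2\ \ge\ s_1^2(1-\chi)+\tfrac12|s'|^2 .
\end{align*}
Outside the two balls the left side is $1$. So (b) holds for $f^0$ with the Euclidean gauge, $\gamma_0=0$ and $s_*=e_1$.

Let $J=e_2e_1^\top-e_1e_2^\top$, and let $f^1$ be a compactly supported field equal to $\pm J(x-x_\pm)$ near $x_\pm$. Put $f=f^0+\eps f^1$. Since $J$ is antisymmetric, $w$ is unchanged near $x_\pm$, so (b) persists for a small fixed $\eps>0$. Condition (c) holds because the germs of $w$ at the two zeros are translates of each other. Condition (a) holds with $p_\pm=\frac12$, $\bar A=\operatorname{diag}(0,-1,\dots,-1)$ and $v=2\eps e_2$.

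\medskip
\noindent{\bf Step 2: perturbing the points.} For $(q,x,x')$ near $(\frac12,x_+,x_-)$, let $\mu$ be the simple real eigenvalue near $0$ of $q\rmD f(x)+(1-q)\rmD f(x')$. If $s$ is its unit eigenvector, then $\mu=-qw(x,s)-(1-q)w(x',s)\le0$. Equality forces $x=x_+$, $x'=x_-$ and $s=\pm e_1$, and then $q=\frac12$. So $\mu$ has a strict local maximum, and its analogue for $\tilde f$ has a local maximum nearby.

From now on $(p_+,x_+,x_-)$ denotes this new point, $p_-=1-p_+$, and $\gamma_0$ is the maximal value. Let $s_*,\xi$ be the right and left eigenvectors near $e_1$, with $|s_*|=\langle\xi,s_*\rangle=1$. Condition (a) holds by continuity. With $A_\pm=\rmD\tilde f(x_\pm)$, the first-order conditions at the maximum read
\begin{equation}\label{eq:first}
\langle\xi,A_\pm s_*\rangle=\gamma_0,\qquad\nabla_x\langle\xi,\rmD\tilde f(x)s_*\rangle\big|_{x=x_\pm}=0 .
\end{equation}

\noindent{\bf Step 3: perturbing the gauge.} Put $b_\pm=(A_\pm-\gamma_0)s_*$ and $\ell_\pm=(\gamma_0-A_\pm^\top)\xi$. Then $\sum p_\pm b_\pm=\sum p_\pm\ell_\pm=0$ and $\langle\ell_+,s_*\rangle=0$, and both $b_+$ and $\ell_+$ are close to $\eps e_2$. Hence there is a symmetric matrix $P$ close to $I-e_1e_1^\top$ with $Ps_*=0$ and $Pb_\pm=\ell_\pm$. One defines its bilinear form on the basis $s_*,b_+,e_3,\dots,e_d$; the only compatibility condition is $\langle\ell_+,s_*\rangle=0$.

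On the plane $s_*+s_*^\perp$, add to the Euclidean norm a small quadratic polynomial times a fixed cutoff, and extend homogeneously. In this way we get a gauge, $C^3$-close to the Euclidean one on the sphere, with
\[
\Nc(s_*)=1,\qquad\nabla\Nc(s_*)=\xi,\qquad\rmD^2\Nc(s_*)=P .
\]
By \eqref{eq:first}, the function $\Nc w=\gamma_0\Nc(y)-\langle\nabla\Nc(y),\rmD\tilde f(x)y\rangle$ and its $x$-gradient vanish at $(x_\pm,s_*)$. Its $y$-gradient there is $\ell_\pm-Pb_\pm=0$.

The two forms $\Kc_\pm$ in (c) are now close to each other. Add to $\Nc$, in the same way, a cubic form $R(\theta)$. This preserves the above properties and changes $\Kc_\pm$ by $\mp p_\mp\partial_vR$. Since $v$ is close to $2\eps e_2$, there is a small $R$ with $\partial_vR=\Kc_+-\Kc_-$, and this choice gives (c).

The resulting $w$ is uniformly $C^2$-close to the one in Step 1. It is therefore uniformly convex on fixed coordinate neighborhoods of the old zeros, and bounded below by a positive constant elsewhere. As it vanishes with its gradient at $(x_\pm,s_*)$, (b) follows.
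\end{proof}

\begin{rmk}
For the drift $f$ of Step 1 we have $\max Q=\gamma=0$. Thus \eqref{eq:add} has an FTLE transition at $\alpha=0$ in the original sense of \cite{BBBE}, and
\[
\Ic_\alpha(0)\sim\frac{\eps^2S^2}{12\,\alpha^2}\qquad\text{as }\alpha\downarrow0 .
\]
For small $\alpha>0$, all eigenvalues of all Jacobians still have negative real part. No equilibrium loses stability at this transition.
\end{rmk}

\section{Outlook}

\subsubsection*{Other exponents}
There is no lower bound valid for all systems, since a linear drift has $\Ic(r)=0$ for $r<\gamma$. We have not classified the exponents in $(0,2]$ that can occur, and we do not know whether $1$ and $2$ are the only generic ones.

\subsubsection*{Degenerate noise}
Our proof needs the noise to move the state arbitrarily fast without help from the drift. Equations of Langevin type lack this property and are not covered.

\appendix
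\section{Appendix}

\subsection{Proof of Lemma \ref{lem:tube}}\label{app:tube}

We use Nash's device of averaging the logarithm of a positive solution \cite{Nash}. Integrals are taken against left Haar measure, for which the $F_j$ are divergence free. Choose a smooth $\phi$ supported in the $\eps/2$-ball about $\id$, with $\int\phi^2=1$ and $\int|\nabla\phi|^2\le C\eps^{-2}$. Put $\phi_t(u)=\phi(c_t^{-1}u)$. Then $\sum_j\int(F_j\phi_t)^2\le C\eps^{-2}$, with $C$ depending on a bound for the $|F_j|$ near the path.

Let $\Theta\ge0$ be smooth on $[0,T]\times G$, equal to $1$ outside a compact set, with zero set $\{\dist(u,c_t)\le\eps/2\}$. Define
\[
\ell(t,u)=\log\E\exp\Big(-n\int_t^T\Theta(\tau,g_{\tau-t}u)\,\rmd\tau\Big).
\]
By the Feynman--Kac formula, $\partial_t\ell=-\frac12\sum_j(F_j^2\ell+(F_j\ell)^2)$ on the support of $\phi_t$. Differentiating $\int\phi_t^2\ell=\int\phi(u)^2\ell(t,c_tu)\,\rmd u$ and integrating by parts, we get for almost every $t$
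\begin{align*}
\frac{\rmd}{\rmd t}\int\phi_t^2\ell&=\sum_j\int\Big((F_j\phi_t+a_j\phi_t)\,\phi_tF_j\ell-\tfrac12(\phi_tF_j\ell)^2\Big)\\
&\le\frac12\sum_j\int(F_j\phi_t+a_j\phi_t)^2\le\frac12|a|^2+C\eps^{-2}.
\end{align*}
Since $\ell(T,\cdot)=0$, Jensen's inequality gives $\int\phi^2e^{\ell(0,\cdot)}\ge\exp(-\frac12\int|a|^2-CT\eps^{-2})$. As $n\to\infty$, $e^{\ell(0,u)}$ decreases to the probability that $\dist(g_tu,c_t)\le\eps/2$ on $[0,T]$. Finally $\dist(g_t,g_tu)\le\eps/2$ for $u$ in the support of $\phi$, and the lemma follows. \qed

\subsection{Proof of Proposition \ref{prop:step}}\label{app:step}

We begin with an algebraic fact.

\begin{lem}\label{lem:alg}
Let $\Omega$ be a real antisymmetric $D\times D$ matrix, $\omega(z,x)=\langle\Omega z,x\rangle$, and $z_1,\dots,z_N\in\R^D$. Suppose that $\sum_{i<j}r_ir_j\omega(z_j,z_i)<0$ for all nonzero $r\in\R^N$ with $\sum r_iz_i=0$. Then
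\[
\sum_{k<N}|\omega(z_{k+1},z_k)|\le\pi D\,\|\Omega\|\max_i|z_i|^2 .
\]
\end{lem}

\begin{proof}
By scaling, assume $\|\Omega\|\le1$ and $|z_i|\le1$. For $x_0\in\R^D$ and $r\in\R^k$ put
\[
x_j=x_0+\sum_{i\le j}r_iz_i,\qquad J_k=-R|x_0|^2+\sum_{j\le k}r_j\,\omega(z_j,x_{j-1}).
\]
Regard $J_k$ as a quadratic form in $(x_k,r)$. At $x_k=0$ it equals $-R|\sum r_iz_i|^2+\sum_{i<j}r_ir_j\omega(z_j,z_i)$. By the hypothesis and compactness of the sphere, this is negative definite for all $k\le N$ once $R$ is large. Hence $\max_rJ_k=\frac12\langle P_kx_k,x_k\rangle$ for a symmetric matrix $P_k$.

Taking $r_{k+1}=0$ shows that $\Delta_k:=P_{k+1}-P_k\ge0$. Increasing $r_k$ by $t$, with $x_0$ fixed, adds $tz_k$ to $x_k$ and $t\,\omega(z_k,x_k)$ to $J_k$. It follows that $P_kz_k=\Omega z_k$, and so
\[
\langle\Delta_kz_k,z_{k+1}\rangle=2\omega(z_{k+1},z_k),\qquad|(P_k+\mathrm i)z_k|^2\le2 .
\]
With $R_k=(P_k+\mathrm i)^{-1}$ we have $\Delta_k=(P_{k+1}+\mathrm i)(R_k-R_{k+1})(P_k+\mathrm i)$. Therefore $|\omega(z_{k+1},z_k)|\le\|R_k-R_{k+1}\|$. Along $P=P_k+t\Delta_k$, an estimate by Hilbert--Schmidt norms gives
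\[
\|(P+\mathrm i)^{-1}\Delta_k(P+\mathrm i)^{-1}\|\le\tr\big(\Delta_k(I+P^2)^{-1}\big)=\frac{\rmd}{\rmd t}\tr\arctan P .
\]
Thus $\|R_k-R_{k+1}\|\le\tr\arctan P_{k+1}-\tr\arctan P_k$. The sum telescopes and is at most $\pi D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $|\xi|=|y|=1$, and let $A_t\in\conv\Ac$ be a maximizing control, with propagator $\Phi_t$. Put $B_t=\Phi_t^{-1}A_t\Phi_t$ and $\omega(B,B')=\langle\xi,\Phi_1[B,B']y\rangle$. For an interval $\Delta$ set
\[
m_\Delta=\int_\Delta B_t\,\rmd t,\qquad a_\Delta=\iint_{s<t,\ s,t\in\Delta}\omega(B_t,B_s)\,\rmd s\,\rmd t .
\]
Write $m_i,a_i$ for these quantities on the $N=1/h$ intervals $[(i-1)h,ih]$, and let $\bar A_i$ be the average of $A_t$ there. Put $a(h)=\sum_ia_i$.

\medskip
\noindent{\bf Step 1: the cost of averaging.} Define $E_i$ by $e^{h\bar A_i}=\Phi_{ih}(I-E_i)\Phi_{(i-1)h}^{-1}$. Expanding the propagator to second order gives $E_i=\frac12\iint_{s<t}[B_t,B_s]+O(h^3)$, with the integral over the $i$th interval. Averaging the control on that interval alone lowers the value by $\langle\xi,\Phi_1E_iy\rangle=\frac12a_i+O(h^3)$. By maximality,
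\begin{equation}\label{eq:ai}
a_i\ge-C_1h^3 .
\end{equation}
Averaging on all intervals produces $\Phi_1(I-E_N)\cdots(I-E_1)$. Since $\sum\|E_i\|=O(h)$, this lowers the value by $\frac12a(h)+O(h^2)$.

\medskip
\noindent{\bf Step 2: the second variation.} Let $\sum r_i=0$ and $\sum r_im_i=0$, and let $r(t)=r_i$ on the $i$th interval. For small $\eps$, the coefficients $(1+\eps r(t))A_t$ arise from an admissible control by a time change of $[0,1]$. Their propagator is $\Phi_1\Psi_1$, where $\dot\Psi=\eps r(t)B_t\Psi$. The first-order term of $\Psi_1$ vanishes. So does the anticommutator part of the second-order term, which equals $\frac12(\sum r_im_i)^2$. Maximality therefore gives
\[
\sum_ia_ir_i^2+\sum_{i<j}r_ir_j\,\omega(m_j,m_i)\le0 .
\]
By \eqref{eq:ai}, the matrices $z_i=m_i/h$ satisfy $\sum_{i<j}r_ir_j\omega(z_j,z_i)\le C_1h\sum r_i^2$.

To remove the right side, put $\hat z_i=(z_i,1,ih)\in\R^{d^2+2}$, $C_2=4C_1+4$ and
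\[
\hat\omega\big((z,p,q),(z',p',q')\big)=\omega(z,z')+C_2(qp'-pq').
\]
When $\sum r_i=0$ we have
\[
\sum_{i<j}r_ir_j(j-i)=-\sum_k(r_1+\dots+r_k)^2\le-\tfrac14\sum_ir_i^2 .
\]
Hence $\sum_{i<j}r_ir_j\hat\omega(\hat z_j,\hat z_i)\le-h\sum r_i^2$ whenever $\sum r_i\hat z_i=0$. By Lemma \ref{lem:alg}, $\sum_i|\omega(z_{i+1},z_i)+C_2h|\le C$, and so
\[
\sum_i|\omega(m_{i+1},m_i)|\le Ch^2 .
\]

\noindent{\bf Step 3: conclusion.} If $\Delta'$ immediately follows $\Delta$, then $a_{\Delta\cup\Delta'}=a_\Delta+a_{\Delta'}+\omega(m_{\Delta'},m_\Delta)$. Thus $a(2h)\le a(h)+Ch^2$ for every dyadic $h\le\frac12$. Also $|a(h)|\le Ch\to0$. Summing over all finer scales yields $a(h)\le Ch^2$, so by Step 1 averaging costs $O(h^2)$.

By Carath\'eodory's theorem, $\bar A_i=\sum_{j=1}^{d^2+1}q_jA'_j$ is a convex combination of elements of $\Ac$. The product of the factors $e^{hq_jA'_j/2}$, followed by the same factors in reverse order, equals $e^{h\bar A_i}+O(h^3)$. Making this substitution on each interval costs another $O(h^2)$ and gives the required $n$ factors.
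\end{proof}

\end{document}
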